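# Waveform degeneracy in arbitrary noise and the uncertainties of GW150914

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that, once the detector noise is no longer assumed to be stationary and Gaussian, templates for GW150914 with correlations above 0.88 cannot be distinguished and the mass uncertainties grow by a factor of about 5. We determine the cost of dropping these assumptions. The noise is an arbitrary fixed record with a given time-averaged spectrum, and only the arrival time and phase of the wave are random. At every signal-to-noise ratio $\rho$, a given template with noise-weighted overlap $M$ outscores the true one with probability at most $[1.05+2.34(1-M)]/[\rho^2(1-M^2)]$. A lower bound of the same order holds for every method. For $\rho=24$, the overlap at which two templates can be told apart with 90% reliability lies between 0.990 and 0.995. For loud signals, the usual 90% intervals become valid in any noise when widened by a factor of 1.39, and this factor is sharp. No method can guarantee a factor below 1.11, which is the exact cost of non-stationarity alone. We also construct an interval whose coverage is guaranteed at every signal-to-noise ratio.

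## 1 Introduction

The masses and spins of merging black holes are measured by comparing the strain in a network of interferometers with theoretical templates. For GW150914, the first event observed by LIGO, this comparison gave a signal-to-noise ratio (SNR) of 24 and masses $m_1=36^{+5}_{-4}M_\odot$ and $m_2=29^{+4}_{-4}M_\odot$ at 90% credibility [1, 2].

Only about ten cycles of this signal lie in the sensitive band, and quite different binaries look alike over so short a time. In stationary Gaussian noise, the best test confuses two known signals of SNR $\rho$ and overlap $M$ with probability

$$P_{\rm G}=\Phi\Big(-\rho\sqrt{(1-M)/2}\Big),\tag{1.1}$$

where $\Phi$ is the standard normal distribution function. The limit of resolution is therefore at $1-M\sim\rho^{-2}$, as expressed by the usual indistinguishability criteria [3–5].

Real noise is neither stationary nor Gaussian. For this reason Creswell et al. [6] set the Gaussian likelihood aside. They mapped the cross-correlations of templates near GW150914 and took a threshold of distinguishability, 0.88, from the scatter of template-free reconstructions. They regarded this value as approximate, and inferred that the published mass uncertainties are about five times too small. The LIGO and Virgo collaborations disagreed, citing tests of the noise and injections into real data [7].

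Particular departures from the noise model have since been studied in detail. These include non-stationary Gaussian noise [8], heavy tails [9] and glitches [10–12]. We are not aware of a sharp limit on their effect that holds for all noise at once.

Here we derive such limits, both for the comparison of two templates and for confidence intervals. We use the classical method of bounding a probability by a quadratic function of the noise [13]. The closest earlier calculations concern the jamming of radio links. The two one-variable maximizations in section 3 are familiar from worst-case tone and pulsed-noise jamming [14], and McEliece and Rodemich [15] treated arbitrary energy-limited interference for orthogonal signals of unknown phase. Degeneracy concerns nearly parallel signals, which require the new inequality of section 4.

The paper is organized in the following way. In section 2 we describe the data, and in section 3 we find the worst-case response of a matched filter. In section 4 we bound the probability of confusing two templates from above and below. In section 5 we treat parameter estimation. We apply the results to GW150914 in section 6 and discuss their scope in section 7.

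## 2 Description of the data without a noise model

### 2.1 Records and templates

The strain in each of $K$ detectors is bandpassed, converted to its complex analytic signal, and sampled at a rate equal to the bandwidth. A *noise record* is any sequence of $J$ samples in $\mathbb C^K$, continued periodically. It may contain glitches, lines, drifts and correlations between detectors. We write $n_j\in\mathbb C^N$, with $N=KL$, for the window of $L$ consecutive samples starting at sample $j$.

As in ref. [6], we consider the dominant harmonic of an aligned-spin binary. A change of orbital phase then multiplies the analytic signal by a constant phase, and the window containing the event is

$$s=\rho\,e^{i\phi}h+n_j .\tag{2.1}$$

The normalized template $h$ depends on the masses and spins, the arrival times within the window, and the relative complex amplitudes in the detectors. We take it as known which window contains the event.

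A distant binary is independent of the state of the instruments. Accordingly, our only probabilistic assumption is that *$j$ and $\phi$ are independent and uniformly distributed*. Unless stated otherwise, all probabilities refer to these two variables, with the record held fixed.

### 2.2 Inner product

For a positive definite matrix $C$ we define $(u|v)=u^\dagger C^{-1}v$ and $\|u\|^2=(u|u)$. Templates have unit norm, and the phase-maximized SNR of a template $g$ is $|(g|s)|$. We call a record *admissible* if

$$\frac1J\sum_j|(u|n_j)|^2\le 2\|u\|^2\qquad\text{for all }u.\tag{2.2}$$

Summing over an orthonormal basis shows that the mean of $\|n_j\|^2$ is then at most $2N$.

Every record is admissible for its own time-averaged covariance,

$$C=\frac1{2J}\sum_j n_jn_j^\dagger ,\tag{2.3}$$

with a small multiple of the identity added if this matrix is singular. Thus eq. (2.2) only says that the noise level defining the SNR has not been understated. For stationary Gaussian noise, $\mathrm{Re}(u|v)$ is the usual noise-weighted inner product on the window and $\rho$ is the optimal SNR.

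Inserting the discrete Fourier series of the record into eq. (2.3) gives

$$2C=\sum_k e_ke_k^\dagger,\tag{2.4}$$

where each $e_k$ is a window of a pure tone. We always take $C$ to have this form, so that specifying $C$ amounts to specifying an average spectrum.

An imperfect spectrum is easily accommodated, because our upper bounds on probabilities are linear in the left side of eq. (2.2). If that equation holds with $2\lambda$ in place of 2, the bounds are multiplied by $\lambda$. For example, deleting all correlations between detectors from eq. (2.3) gives $\lambda\le K$, by the Cauchy–Schwarz inequality. If eq. (2.2) holds only after a fraction of loud windows is omitted from the sum, that fraction is added to the bounds.

## 3 Response of a matched filter to arbitrary noise

### 3.1 Upper bound

For a unit vector $u$, consider the noise in phase with the signal,

$$X=\mathrm{Re}\big[e^{-i\phi}(u|n_j)\big].\tag{3.1}$$

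We define

$$c=\frac4\pi\max_{0\le\psi\le\pi/2}\psi\cos^2\psi=0.52451.\tag{3.2}$$

The maximum is at $\psi_*=0.65327$, the root of $2\psi\tan\psi=1$. For every admissible record and every $z>0$,

$$P(|X|\ge z)\le c/z^2 .\tag{3.3}$$

To see this, fix $j$ and put $R_j=|(u|n_j)|$. Then $X$ is $R_j$ times the cosine of a uniform angle. The probability that $|X|\ge z$ vanishes if $R_j<z$, and otherwise equals $2\psi/\pi$ with $\cos\psi=z/R_j$. By eq. (3.2),

$$P(|X|\ge z\mid j)\le \frac{cR_j^2}{2z^2}.\tag{3.4}$$

Averaging over $j$ with eq. (2.2) gives eq. (3.3).

### 3.2 Records that attain the bound

For $z\ge\sqrt2\cos\psi_*\approx1.12$, eq. (3.3) is sharp for every spectrum and every filter.

Put $\gamma_k=|(u|e_k)|$, so that $\sum_k\gamma_k^2=2$ by eq. (2.4). Choose $R>0$ and $w\le1$ with $wR^2<2$. For each $k$ with $\gamma_k>0$, fill a fraction $w\gamma_k^2/2$ of the record with the $k$-th tone, multiplied by $R/\gamma_k$. Leave the rest of the record silent.

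As $J\to\infty$, the windows that straddle a junction become negligible. We then have $R_j=R$ in a fraction $w$ of the windows, and

$$\frac1J\sum_jn_jn_j^\dagger\to\frac{wR^2}2\sum_{\gamma_k>0}e_ke_k^\dagger\preceq wR^2C\prec 2C .$$

The record is therefore admissible for large $J$. With $R=z/\cos\psi_*$ and $w\to2/R^2$, the probability in eq. (3.3) tends to $c/z^2$.

The worst noise for a matched filter is thus an intermittent line that moves across the band. The power missing from this record is again a sum of tones. It can be supplied in a vanishing fraction of the time, so the record's own covariance can also be made to approach $C$.

### 3.3 Non-stationary Gaussian noise

A smaller constant applies if only stationarity is dropped. Suppose the record is a zero-mean Gaussian process with arbitrary covariance, and that eq. (2.2) holds in expectation. Define

$$b=\max_{x>0}2x^2\Phi(-x)=0.3314,\tag{3.5}$$

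where the maximum is at $x_*\approx1.19$. Given $j$ and $\phi$, the variable $X$ is Gaussian with some variance $\tau^2$, and the mean of $\tau^2$ is at most 1. Since $2\Phi(-z/\tau)\le b\tau^2/z^2$, we obtain

$$P(|X|\ge z)\le b/z^2 .\tag{3.6}$$

## 4 Degeneracy of templates at finite signal-to-noise ratio

### 4.1 Probability of preferring the wrong template

Let $h$ be the true template and $g$ another template, with overlap $M=|(h|g)|<1$. Our main inequality states that, for every admissible record and every $\rho>0$,

$$P\big(|(g|s)|\ge|(h|s)|\big)\le\frac{2c+4\mu(1-M)}{\rho^2(1-M^2)} .\tag{4.1}$$

Here and below

$$\nu=2\psi_*/\pi=0.41589,\qquad \mu=1-\nu=0.58411,\qquad a=c-\nu^2=0.35155 .$$

The derivation uses no expansion in $1/\rho$ or in $1-M$.

Choose the phase of $g$ so that $(h|g)=M$, and define

$$u=\frac{Mg-h}{\sqrt{1-M^2}},\qquad v=\frac{g-Mh}{\sqrt{1-M^2}},\qquad D=\rho\sqrt{1-M^2}.$$

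The pairs $(h,v)$ and $(g,u)$ are orthonormal bases of the same complex plane, with $(u|v)=M$ and $(u|h)=-\sqrt{1-M^2}$. Hence $|(h|s)|^2+|(v|s)|^2=|(g|s)|^2+|(u|s)|^2$. The event in eq. (4.1) is therefore $|(u|s)|\le|(v|s)|$, that is,

$$\big|-De^{i\phi}+(u|n_j)\big|\le|(v|n_j)| .$$

Fix $j$ and put $p=|(u|n_j)|/D$ and $q=|(v|n_j)|/D$. The conditional probability of the event is the fraction $F(p,q)$ of angles $\xi$ for which $|1+pe^{i\xi}|\le q$. We show in section 4.2 that

$$F(p,q)\le Q(p,q)\equiv(q-\mu p)^2+ap^2 .\tag{4.2}$$

The triangle inequality gives $|q-\mu p|\le|(v-\mu u|n_j)|/D$, and

$$\|v-\mu u\|^2=1+\mu^2-2\mu M=\nu^2+2\mu(1-M).$$

By eq. (2.2), the mean of $Q$ over $j$ is at most $2[\nu^2+2\mu(1-M)+a]/D^2$. Since $\nu^2+a=c$, this is eq. (4.1).

### 4.2 Proof of the quadratic bound

If $q\ge1+p$, then $Q\ge1$. If $q<|1-p|$, then $F=0$. In the remaining case there is an angle $\psi\in[0,\pi]$ with

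$$q^2=1+p^2-2p\cos\psi ,\tag{4.3}$$

and $F=\psi/\pi$. We must show that $Q\ge\psi/\pi$.

For any $t>0$ we have $2pq\le tp^2+q^2/t$. Put $U=1-\mu/t$ and $V=U+\mu^2+a-\mu t$. Provided $V>0$, eq. (4.3) gives

$$Q\ge U-2Up\cos\psi+Vp^2\ge U-\frac{U^2}{V}\cos^2\psi .\tag{4.4}$$

We treat three ranges of $\psi$.

1. For $0\le\psi\le1$ take $t=1$, so that $U=\nu$ and $V=c$. Let $G(\psi)=\nu-(\nu^2/c)\cos^2\psi-\psi/\pi$. The identities $c=2\nu\cos^2\psi_*$ and $\nu\tan\psi_*=1/\pi$ give $G(\psi_*)=G'(\psi_*)=0$. On $[0,\pi/4]$, which contains $\psi_*$, the function $G$ is convex and hence non-negative. On $[\pi/4,1]$ it is concave, with $G(\pi/4)\ge0$ and $G(1)=0.4159-0.0963-0.3183>0$.

2. For $1\le\psi\le\pi/2$ take $t=3/2$. Then $U=0.6106$ and $V=0.4272$, so $Q\ge0.61-0.88\cos^2\psi$. This function is concave on the interval. It exceeds $\psi/\pi$ at both ends, where it equals $0.353$ and $0.61$.

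3. For $\pi/2\le\psi\le\pi$ put $y=2\psi/\pi-1\in[0,1]$. Then $-\cos\psi=\sin(\pi y/2)\ge y$, and eq. (4.3) implies $q\ge1-p\cos\psi\ge1+yp$. It follows that $1\le(q-\mu p)+\mu(1-y)p$. Since $\mu^2=0.3412<a$, the Cauchy–Schwarz inequality gives $1\le Q\,[1+(1-y)^2]$. Finally,
$$(1+y)\big[1+(1-y)^2\big]=1+y+(1-y)(1-y^2)\le2,$$
so $Q\ge(1+y)/2=\psi/\pi$.

This proves eq. (4.2).

### 4.3 Sharpness

The constant $2c$ in eq. (4.1) cannot be reduced. Fix $h$, $v$ and the record, and let $M\to1$ at fixed $D$. Then $|(g|s)|^2-|(h|s)|^2\to 2DX-D^2$, where $X$ is the response (3.1) of the filter $v$. The error probability tends to $P(X\ge D/2)$. For $D\ge2.25$, the records of section 3.2 bring this arbitrarily close to $2c/D^2$.

Little is lost at finite SNR either, given only the second moments in eq. (2.2). Let the noise vector equal $\rho g$ with probability $2/\rho^2$, equal $2Du/3$ with probability $9/(2D^2)$, and vanish otherwise. This distribution obeys eq. (2.2), and the event in eq. (4.1) has probability

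$$\frac2{\rho^2}+\frac9{2\pi D^2}\arccos\Big(\frac34+\frac{1-M^2}3\Big).$$

For $\rho=24$ and $M=0.88$ this is 1.009%, while the bound is 1.023%.

### 4.4 A lower bound for every method

One might hope to do much better than comparing SNRs, for instance by modelling the noise. Consider whitened data, $C=\mathbb 1$, and signals confined to the window. Allow any method that uses the entire record to choose between $h$ and $g$. If $\rho^2(1-M)\ge2.84$, then for some admissible record and one of the two templates the method errs with probability

$$P_{\rm err}\ge\frac{b}{\rho^2(1-M)}-o(1)\qquad(J\to\infty).\tag{4.5}$$

To prove this, fill a contiguous fraction $w$ of the record with white Gaussian noise of variance $(1-\delta)/w$ per real component, and leave the rest silent. For any $\delta>0$, the law of large numbers makes this record admissible with probability tending to 1.

Choose the template by a fair coin, and reveal $j$, $\phi$ and $\rho$ to the method. The samples outside the window carry no information about the coin. With probability tending to $w$, the window lies in the noisy stretch. The optimal test there has the error (1.1), with $\rho^2$ replaced by $w\rho^2/(1-\delta)$.

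Now take $w=2x_*^2/[\rho^2(1-M)]\le1$ and let $\delta\to0$. The mean error is at least $w\Phi(-x_*)=b/[\rho^2(1-M)]$. Some record and template must do at least as badly as the mean, which gives eq. (4.5).

### 4.5 Families of templates

Equation (4.1) can be integrated over a degenerate region of any shape. Fix a probability measure on templates, counting different time shifts as different templates. Let $W$ be the average over this measure of the right side of eq. (4.1), capped at 1. The expected fraction of templates that score at least as well as the true one is then at most $W$. By Markov's inequality, the true template ranks in the top fraction $W/\alpha$ with probability at least $1-\alpha$. The number $W$ requires only $\rho$ and a noise-free map of overlaps.

## 5 Parameter estimation in arbitrary noise

### 5.1 Intervals from the Gaussian likelihood

Let the templates $h(\theta)$ be three times continuously differentiable on a compact parameter set, and let $m$ be one component of $\theta$. The best fit maximizes $|(h(\theta)|s)|$, which is equivalent to maximizing the Gaussian likelihood. We denote its $m$ component by $\hat m(s)$.

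We assume that the true point $\theta_0$ is *regular*: it is interior, no other point gives a multiple of $h(\theta_0)$, and the Fisher matrix of the amplitude, the phase and $\theta$ is non-singular. Let $\sigma=\sigma_1/\rho$ be the usual Fisher uncertainty of $m$ [16]. Then

$$P\big(|\hat m-m_0|\ge z\sigma\big)\le\frac c{z^2}+\frac{4BN}{z\rho}\tag{5.1}$$

for every admissible record. The constant $B$ depends on the template family but not on the record or on $\rho$.

To derive this, note that the best fit is unchanged when $s$ is multiplied by a non-zero complex number. We may therefore replace $s$ by $h(\theta_0)+x$, with $x=e^{-i\phi}n_j/\rho$. At $x=0$ the maximum is unique and non-degenerate. By compactness and the implicit function theorem, $\hat m$ is twice continuously differentiable for small $x$. Its linear term is the least-squares expression $\sigma_1\mathrm{Re}(u|x)$, where $u$ is now a unit vector tangent to the signal family. Since $m$ is bounded, there is a constant $B$ such that

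$$|\hat m-m_0-\sigma_1\mathrm{Re}(u|x)|\le\sigma_1B\|x\|^2\qquad\text{for all }x.\tag{5.2}$$

The same $B$ can be used throughout a neighbourhood of $\theta_0$.

Thus $(\hat m-m_0)/\sigma$ differs from $X$ by at most $\eta_j=B\|n_j\|^2/\rho$. Let $P_j$ be the probability in eq. (5.1) at fixed $j$. If $\eta_j<z$, eq. (3.4) gives $P_j(z-\eta_j)^2\le cR_j^2/2$, and so

$$P_jz^2\le cR_j^2/2+2z\eta_j .$$

This also holds trivially if $\eta_j\ge z$. Averaging over $j$ proves eq. (5.1).

Conversely, for each fixed record $(\hat m-m_0)/\sigma\to X$ as $\rho\to\infty$. Together with section 3.2, this gives

$$\lim_{\rho\to\infty}\ \sup_{\text{admissible records}}P\big(|\hat m-m_0|\ge z\sigma\big)=\frac c{z^2},\qquad z\ge1.13 .\tag{5.3}$$

The same limit applies to Bayesian credible intervals. Take a prior that is continuous and positive in $\theta$, uniform in phase, and uniform in volume out to a maximum distance. By Laplace's method, the posterior of $m$ tends to a Gaussian with mean $\hat m$ and width $\sigma$, uniformly for $\|n_j\|\le r$. The remaining windows have frequency at most $2N/r^2$, which can be made arbitrarily small.

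A nominal 90% interval has $z=1.645$, so its worst-case coverage tends to 80.6%. Coverage of 90% is restored at $z=\sqrt{10c}=2.290$. The required widening is

$$\kappa=\frac{\sqrt{10c}}{1.645}\approx1.392 .\tag{5.4}$$

Equivalently, the nominal 97.8% interval is asymptotically a 90% interval in any admissible noise.

A joint region for $d$ intrinsic parameters follows from the same expansion. Let $M$ be the overlap of the best fit with the true template, maximized over the extrinsic parameters. To leading order, $\rho^2(1-M^2)$ is the sum of $X^2$ over $d$ orthonormal tangent directions, and this sum has mean at most $d$. By Markov's inequality, the contour

$$1-M^2=\frac d{\alpha\rho^2}\tag{5.5}$$

has asymptotic coverage at least $1-\alpha$.

### 5.2 The unavoidable cost

In the setting of section 4.4, consider any method that always returns a set of values of $m$ of total length at most $2z\sigma$, with $z\ge x_*$. For some admissible record and some source near $\theta_0$, it misses the true value with probability at least $b/z^2-o(1)$ as $J,\rho\to\infty$.

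To see this, move the source along the tangent direction $u$. For $m=m_0+\sigma\zeta$ and $|\zeta|\le\Lambda$, the signal is $e^{i\phi}[\rho h(\theta_0)+\zeta u]+O(1/\rho)$. Draw $\zeta$ uniformly, use the noise of section 4.4, and reveal $j$ and $\phi$.

In the noisy stretch the $O(1/\rho)$ term has a vanishing effect on all probabilities. As $\delta\to0$, the data there reduce to one measurement of $\zeta$ with Gaussian error of variance $1/w$. As $\Lambda\to\infty$ the posterior of $\zeta$ becomes Gaussian, and every set of length $2z$ excludes posterior probability at least $2\Phi(-z\sqrt w)$. With $w=x_*^2/z^2$, the mean probability of a miss is at least $2w\Phi(-x_*)=b/z^2$.

At the 90% level, no method can therefore guarantee a widening smaller than

$$\kappa_0=\frac{\sqrt{10b}}{1.645}\approx1.107 .\tag{5.6}$$

The noise in this argument is Gaussian. For non-stationary Gaussian noise, eqs. (3.6) and (5.2) show that the ordinary best fit attains $\kappa_0$. Hence $\kappa_0$ is the exact cost of dropping stationarity alone.

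### 5.3 An interval valid at every signal-to-noise ratio

The constant $B$ can be large when the family is strongly degenerate. Coverage can then be secured by inverting a randomization test. Such constructions are well established; ref. [17] gives a recent one for nonlinear models whose noise has a known symmetry. Here the symmetry is supplied by the source. We treat the nuisance parameters as Berger and Boos [18] do.

Fix two levels $\alpha$ and $\beta$. For each candidate amplitude $A$, phase and parameter vector $\theta$:

1. Subtract the candidate signal from the data, leaving residual windows $r_1,\dots,r_J$.
2. Inject $Ae^{i\phi'}h(\theta)$ into $r_l$, for every $l$ and $\phi'$, and record the error $|\hat m-m(\theta)|$. Let $p_1$ be the fraction of injections whose error is at least $|\hat m(s)-m(\theta)|$.
3. Let $p_2$ be the fraction of windows with $\|r_l\|\ge\|r_j\|$.
4. Accept the candidate if $p_1>\alpha$ and $p_2>\beta$.

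Let $I$ be the smallest interval containing $m(\theta)$ for all accepted candidates. Then

$$P(m_0\in I)\ge1-\alpha-\beta\tag{5.7}$$

for every record and every SNR, without admissibility or regularity.

Indeed, at the true candidate the residual is the noise record itself. The observed pair $(j,\phi)$ is then a uniform draw from the pairs $(l,\phi')$, so $P(p_1\le\alpha)\le\alpha$ and $P(p_2\le\beta)\le\beta$. The argument is unchanged if $C$ is recomputed from each residual, so the spectrum need not be known.

The guarantee costs little width. Fix $C$ and an admissible record, let $\theta_0$ be regular, and let the signals be confined to the window. Every residual then agrees with the noise outside a fraction $\epsilon=(2L-1)/J$ of the windows. Assume $\epsilon<\min(\alpha,\beta)$, and choose any $z$ with $P(|X|\ge z)<\alpha-\epsilon$. For all sufficiently large $\rho$,

$$I\subset[\hat m-z\sigma,\ \hat m+z\sigma].\tag{5.8}$$

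To prove this, note that $p_2>\beta$ and Markov's inequality give $\|r_j\|^2<2N/(\beta-\epsilon)$. Accepted signals therefore stay within a bounded distance of the true signal, which forces $A/\rho\to1$ and $\theta\to\theta_0$. By eq. (5.2), the injection errors in the unaffected windows, divided by $\sigma$, converge uniformly to $|X|$. A candidate with $|\hat m(s)-m(\theta)|\ge z\sigma$ thus has $p_1\le\epsilon+P(|X|\ge z)+o(1)<\alpha$, and is rejected.

By eq. (3.3), any $z>\sqrt{c/(\alpha-\epsilon)}$ qualifies. A 1 s window in a 2048 s record has $\epsilon<0.001$. With $\alpha=0.098$ and $\beta=0.002$, the resulting 90% interval is asymptotically at most 1.42 times as wide as the Gaussian one. If the filter output happens to be Gaussian, eq. (5.8) recovers the Gaussian width to about 1%.

## 6 Application to GW150914

Table 1 evaluates eqs. (1.1), (4.5) and (4.1) at $\rho=24$.

| Overlap $M$ | Stationary Gaussian noise | Any method, worst noise: at least | SNR comparison, any noise: at most |
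|---|---|---|---|
| 0.88 | $2\times10^{-9}$ | 0.47% | 1.03% |
| 0.95 | $7\times10^{-5}$ | 1.15% | 2.08% |
| 0.98 | 0.82% | 2.87% | 4.81% |
| 0.99 | 4.5% | 5.75% | 9.36% |
| 0.995 | 11.5% | 11.5% | 18.5% |

*Table 1. Probability of confusing two given templates at the SNR of GW150914.*

Two templates with overlap 0.88 are told apart about 99% of the time in any admissible noise. The threshold for 90% reliability lies between 0.990 and 0.995. For a joint 90% region in two masses and two spins, the leading-order contour (5.5) is at $M\approx0.96$.

These are noise-weighted overlaps, whereas ref. [6] uses the unweighted correlation of bandpassed templates. The two agree when the spectrum is flat across the band. For the heavy binary highlighted in ref. [6], the weighted value is known: templates with detector-frame $m_1=70M_\odot$ have overlap at most about 0.95 with the maximum-likelihood waveform [7]. If that waveform is the true signal, any given such template outscores it with probability at most about 2.1%. A heavy template may still score as well as the spinless $36+29\,M_\odot$ template, as found in ref. [6], because the latter is not the best fit.

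Applying eq. (5.4) to the published detector-frame chirp mass, $30.4^{+2.1}_{-1.9}M_\odot$ [2], gives about $30.4^{+2.9}_{-2.6}M_\odot$. The same scaling would give $m_1\approx36^{+7}_{-6}M_\odot$. These rescaled intervals are leading-order illustrations. We have not evaluated the remainder in eq. (5.1), and it may be important for the component masses of a nearly equal-mass binary. A guaranteed interval for them would require applying section 5.3 to the strain data, which we have not done.

## 7 Discussion and conclusion

The random arrival time and phase of a gravitational wave are enough to control matched filtering in any noise with a given average spectrum. For loud signals at regular points, dropping stationarity widens 90% intervals by a factor of 1.11. Dropping Gaussianity as well raises the factor to 1.39 for the standard analysis, and the best possible method lies between these values. Even if arbitrary correlations between two detectors are ignored, the factor is at most $1.392\sqrt2<2$. In this regime a factor of 5 cannot be attributed to the noise model.

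The threshold 0.88 of ref. [6] measures a different quantity. A template-free reconstruction absorbs noise from many directions in the space of waveforms. A comparison of two templates involves only the plane that they span.

The concern raised in ref. [6] is justified at high confidence levels. The worst-case error falls only as $\rho^{-2}$, and eq. (4.5) shows that no analysis avoids this. At the 99% level the two widening factors become 2.23 and 2.81. Exponentially small error probabilities require knowledge of the noise beyond its average spectrum.

Our probabilities are averages over arrival times. They do not describe an event known to coincide with a glitch, for which large biases can occur [12]. If events are selected by a search, the upper bounds must be divided by the probability of detection. We have also assumed that the waveform model and the calibration are correct. The constant $c$ relies on a single dominant harmonic, but the coverage in eq. (5.7) holds for any waveform model when the injections are made at every orbital phase.
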